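\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Crt}{Crt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S_N}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\mn}{\mathrm{min}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Annealed and Typical Complexity of Multi-Species Spherical Spin Glasses}
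\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the annealed complexity of critical points and of local minima for spherical spin glasses with any number of species and any mixture. This removes the nondegeneracy assumption from McKenna's theorem on bipartite models, and it replaces the spectral measures in that theorem with a finite-dimensional convex minimization. For total critical points we also carry out the remaining maximization. We then show that in every pure model, at every energy, the annealed complexity is the typical one whenever it is positive. For mixtures this is false: some bipartite models without external field typically have exponentially fewer critical points than they have on average.
\end{abstract}

\noindent\emph{Keywords and phrases:} Multi-species spin glasses, landscape complexity, Kac--Rice formula, Dyson equation, second moment method.

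\tableofcontents

\section{Introduction}

\subsection{History and motivations.}

A multi-species spherical spin glass is a Gaussian function on a product of high-dimensional spheres. Its \emph{complexity} is the exponential growth rate of its number of critical points. The growth rate of the mean, called annealed, can be studied with the Kac--Rice formula, as was done for one sphere in \cite{Fyo,ABC,AB}.

For two spheres, Auffinger and Chen \cite{AC} bounded the annealed complexity of local minima. McKenna \cite[Theorem 2.5]{McK}, using the determinant asymptotics of \cite{BBM}, found exact variational formulas both for local minima and for all critical points. These formulas involve the logarithmic potential of a measure defined by a Dyson equation. They require the Hamiltonian to be nonlinear in each species, which excludes for instance the pure $(1,q)$ models; the removal of this assumption is left open in \cite{McK}. Huang and Sellke \cite{HS} treated any number of species when all interactions of degrees one, two and three are present, and they determined when the annealed complexity vanishes. Dartois and McKenna \cite{DM} proved upper bounds for the multilinear model with species of equal size.

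Less is known about typical counts. For pure one-species models, Subag \cite{Sub17} proved concentration at low energies, and Subag and Zeitouni \cite{SZ} proved it at all energies in degree at least $32$. For pure bipartite $(p,q)$ models with $p,q\geq97$, Kivimae \cite{Kiv} matched the first two moments at exponential scale at low energies, and conjectured that $p,q\geq2$ is enough. The free energy of pure multi-species models is now known in general, by work of Subag \cite{Sub23} and Chen and Mourrat \cite{CM}.

\subsection{Results.}

Theorem \ref{thm:annealed} extends the theorem of \cite{McK} to every mixture and every number of species. Theorem \ref{thm:closed} reduces the answer for total critical points to a single minimization. For example, with covariance function $\xi$ and species proportions $\gamma_1,\dots,\gamma_r$, the number of all critical points satisfies
\[
\lim_{N\to\infty}\frac1N\log\E[\Crt_N^{\tot}]=\frac12\inf_{b\in(0,\infty)^r}\sum_{s=1}^r\gamma_s\log_+\frac{\sum_{s'}\partial_s\partial_{s'}\xi(\mathbf 1)\,b_{s'}}{\partial_s\xi(\mathbf 1)\,b_s}.
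\]
Theorem \ref{thm:quenched} shows that the annealed formulas describe a typical sample of every pure model, with no condition on the degrees, the proportions or the energy. Theorem \ref{thm:counter} shows that this does not extend to all mixtures, even within the class considered in \cite{McK}.

\subsection{The Dyson equation as a convex problem.}

The assumption in \cite{McK} is there to guarantee that the limiting spectral measure of the Hessian has a regular density. Without it, this measure can have an atom. We need no regularity, for two reasons. First, as Kivimae \cite{Kiv} observed for pure models, the Hessian can be rescaled so that changing the energy translates its spectrum. The integral over the energy in the Kac--Rice formula then absorbs the singularity of the logarithm.

Second, we show that the Dyson equation is the first-order condition of a convex problem whose value is the logarithmic potential (Proposition \ref{prop:variational}). This holds inside the spectrum as well as outside it, and for indefinite variance profiles. Our starting point is an expression for the potential in terms of the solution of the Dyson equation, due to Huang and Sellke \cite{HS}. A different variational formula, for free additive convolutions, appears in \cite{CBG}.

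\subsection*{Notations.}

Products, quotients, logarithms and inequalities of vectors are taken coordinatewise, while $\succ$ and $\succeq$ compare quadratic forms. We write $x^p=\prod_sx_s^{p_s}$, $|p|=\sum_sp_s$, $t_-=\max(-t,0)$ and $\log_+x=\log\max(x,1)$. The pairing $\ip{\cdot,\cdot}$ is bilinear, also for complex vectors. For $d\in\R^r$ we always write $D=\diag(d)$. ``With high probability'' means with probability tending to one as $N\to\infty$. The Gaussian concentration, Sudakov--Fernique and Dudley inequalities, and the standard bounds on extreme singular values of Gaussian matrices, can be found in \cite{Ver}.

\section{Main results}

Fix $r\geq1$ and write $N=N_1+\dots+N_r$, where $N_s/N\to\gamma_s>0$. Let $\Sph$ be the product of the unit spheres of $\R^{N_1},\dots,\R^{N_r}$. Consider a mixture
\[
\xi(x)=\sum_{p\in\mathbb Z_{\geq0}^r\setminus\{0\}}\beta_p^2x^p,\qquad \xi(\mathbf 1)=1,\qquad \xi((1+\epsilon)\mathbf 1)<\infty\ \text{ for some }\epsilon>0.
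\]
Let $h$ be the smooth centered Gaussian function on $\Sph$ with
\[
\E[h(x)h(x')]=\frac1N\,\xi(R),\qquad R_s=\ip{x_s,x_s'}.
\]
After rescaling the spheres, $Nh$ is the Hamiltonian of \cite{McK}. The model is \emph{pure} if $\xi(x)=x^p$. Set
\[
\xi'=\nabla\xi(\mathbf 1),\qquad S=\nabla^2\xi(\mathbf 1),\qquad K=\diag(\xi')+S-\xi'\xi'^T.
\]
The matrix $K$ is the covariance of $p$ under the weights $\beta_p^2$, so $K\succeq0$. We assume throughout that $\xi'>0$. This only says that every species appears in $h$; otherwise critical points come in continua. The assumption of \cite{McK}, which we do not make, is $S_{11},S_{22}>0$.

Let $\mc D=\{d\in(0,\infty)^r:D\succ S\}$. Since $S$ has nonnegative entries, $D+S\succ0$ for $d\in\mc D$. For $v\in\R^r$ define
\begin{equation}\label{eq:Phi}
\Theta(d,v)=\frac12\sum_s\gamma_s\log\frac{d_s}{\xi'_s}+\frac12\ip{v,(D+S)^{-1}v},\qquad \Phi(v)=\inf_{d\in\mc D}\Theta(d,v)\in[-\infty,\infty).
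\end{equation}
For $u=(u_0,\bar u)\in\R\times\R^r$, put
\[
v(u)=-u_0\xi'+K^{1/2}\bar u,\qquad F(u)=\Phi(v(u))-\frac{\|u\|^2}2.
\]
Finally, let $\mc G$ be the closure of $\{v\in\R^r: v\geq\gamma/a+Sa\text{ for some }a\in(0,\infty)^r\}$.

\subsection{Results.}

Below, $B$ is an interval with nonempty interior and $t\in\R\cup\{+\infty\}$. We write $\Crt_N^{\tot}(B)$ for the number of critical points with $h\in B$, and $\Crt_N^{\mn}(t)$ for the number of local minima with $h\leq t$. In total counts, the argument $t$ stands for $B=(-\infty,t]$, and no argument stands for $B=\R$.

\begin{thm}\label{thm:annealed}
For every $r$, $\xi$ and $\gamma$,
\begin{align}
\Sigma^{\tot}(B)&:=\lim_{N\to\infty}\frac1N\log\E[\Crt_N^{\tot}(B)]=\sup\{F(u):u_0\in B\},\label{eq:tot}\\
\Sigma^{\mn}(t)&:=\lim_{N\to\infty}\frac1N\log\E[\Crt_N^{\mn}(t)]=\sup\{F(u):u_0\leq t,\ v(u)\in\mc G\}.\label{eq:min}
\end{align}
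\end{thm}

The first supremum can be evaluated on sublevel sets. Define, wherever it makes sense,
\[
\kappa(y)=\frac12\Big(1+\sum_s\frac{\xi_s'}{y_s-1}\Big)^{-1}.
\]

\begin{thm}\label{thm:closed}
For every $r$, $\xi$ and $\gamma$,
\begin{equation}\label{eq:closed}
\Sigma^{\tot}(t)=\inf\Big\{\frac12\sum_s\gamma_s\log y_s-t_-^2\,\kappa(y)\ :\ y>\mathbf 1,\ \xi'y\in\mc D\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:closedtot}
\Sigma^{\tot}=\frac12\inf_{b\in(0,\infty)^r}\sum_s\gamma_s\log_+\frac{(Sb)_s}{\xi_s'b_s}.
\end{equation}
\end{thm}

\begin{rem}
By \eqref{eq:closed}, $\Sigma^{\tot}=0$ if and only if $\diag(\xi')\succeq S$, which is the criterion found in \cite{HS} for nondegenerate models. The form of \eqref{eq:closedtot} was suggested to us by the count of complex singular vector tuples in \cite{FO}. As an example outside the scope of \cite{McK}, the pure $(1,q)$ model with $q\geq2$ has
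\[
\Sigma^{\tot}=\frac12\min_{y\geq1}\big\{\gamma_1\log y+\gamma_2\log(q-1+q/y)\big\},
\]
and this equals $\frac{\gamma_2}2\log(2q-1)$ exactly when $\gamma_1\geq\frac q{3q-1}$.
\end{rem}

The formulas simplify for a pure model. There $\xi'=p$, $S=pp^T-\diag(p)$ and $K=0$. Hence $F(u)=\Sigma_\gamma(u_0)-\|\bar u\|^2/2$, where $\Sigma_\gamma(E)=\Phi(-Ep)-E^2/2$. Substituting $d=py$ in \eqref{eq:Phi} and using the Sherman--Morrison formula gives
\begin{equation}\label{eq:pure}
\Sigma_\gamma(E)=\inf\Big\{\frac12\sum_s\gamma_s\log y_s-E^2\kappa(y)\ :\ y>0,\ y_s\neq1\text{ for all }s,\ \sum_s\frac{p_s}{1+y_s}<1\Big\}.
\end{equation}
Theorem \ref{thm:annealed} then reads
\[
\Sigma^{\tot}(B)=\sup_{E\in B}\Sigma_\gamma(E),\qquad \Sigma^{\mn}(t)=\sup_{E\leq\min(t,-E_\infty)}\Sigma_\gamma(E),\qquad E_\infty=\inf_{a>0}\max_s\frac{\gamma_s/a_s+(Sa)_s}{p_s}.
\]

\begin{thm}\label{thm:quenched}
For every pure model and all $\gamma$, $B$ and $t$, we have, in probability and in $L^1$,
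\[
\frac1N\log\big(1+\Crt_N^{\tot}(B)\big)\to\max(\Sigma^{\tot}(B),0),\qquad \frac1N\log\big(1+\Crt_N^{\mn}(t)\big)\to\max(\Sigma^{\mn}(t),0).
\]
\end{thm}

Kivimae's conjecture is phrased in terms of the second moment of the count. We do not compute that moment. Theorem \ref{thm:quenched} gives the convergence in probability directly, which does not follow formally from a matching of moments at exponential scale.

\begin{cor}\label{cor:pure}
Consider a pure model with $|p|\geq3$.
\begin{enumerate}
\item[(i)] The set $\{E>0:\Sigma_\gamma(E)>0\}$ is a nonempty bounded interval, and its right endpoint $E_0$ satisfies $E_0>E_\infty$. Hence $\Sigma^{\mn}(t)>0$ exactly when $t>-E_0$, and $\min h\to-E_0$ in probability.
\item[(ii)] For each $E$, the value $\Sigma_\gamma(E)$ is at most the corresponding value for the one-species pure $|p|$-spin model. Equality holds if and only if $\gamma=p/|p|$.
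\end{enumerate}
\end{cor}

The ground state energy in (i) is also determined by \cite{Sub23,CM}. Part (ii) settles whether the coincidence with one-species models found in \cite{McK} persists for other ratios or for more species, as was asked there. See \cite{BS,CM} for a related reduction of the free energy.

\begin{thm}\label{thm:counter}
Let $r=2$ and $\gamma_1\neq\gamma_2$. For every sufficiently large integer $P$, the mixture
\[
\xi(x_1,x_2)=(1-P^{-3/2})\,x_1x_2+P^{-3/2}\,x_1^Px_2^P
\]
has $\Sigma^{\tot}>0$, and there is $c>0$ such that $\Crt_N^{\tot}\leq e^{N(\Sigma^{\tot}-c)}$ with high probability.
\end{thm}

\begin{rem}
We do not determine the typical complexity of a general mixture, and we do not treat saddles of a fixed positive index.
\end{rem}

\section{Proofs}

\subsection{Discussion of proof techniques for one species.}

For the semicircle law on $[-2,2]$, the variational formula below is the elementary identity
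\[
\int\log|x+v|\,\mu_{\mathrm{sc}}(\mathrm dx)=\inf_{d>1}\Big\{\frac12\log d-\frac12+\frac{v^2}{2(d+1)}\Big\}.
\]
If $|v|>2$, the infimum is attained at $d=m^{-2}$, where $m$ is the Stieltjes transform. If $|v|\leq2$, it is approached at the boundary $d=1$. Adding an imaginary part to $v$ turns out to add a barrier at this boundary, so that both cases become interior minima.

The formula is useful because each choice of $d$ bounds the complexity by a quadratic function of $v$. Such a bound can be maximized exactly, which leads to Theorem \ref{thm:closed}. It can also be compared with the Gaussian terms in a second moment, which leads to Theorem \ref{thm:quenched}.

\subsection{Preliminaries on determinants and the Dyson equation.}

Let $n_s=N_s-1$ and $n=N-r$, and split $\{1,\dots,n\}$ into blocks of sizes $n_s$. For $v\in\mathbb C^r$, let $[v]$ be the $n\times n$ diagonal matrix equal to $v_s$ on block $s$. Let $W$ be symmetric, with independent centered Gaussian entries on and above the diagonal, and with $\E[W_{ij}^2]=(1+\delta_{ij})S_{ss'}/N$ for $i$ in block $s$ and $j$ in block $s'$. The norm of $W$ has bounded mean and Gaussian tails at scale $N^{-1/2}$. Therefore $\|W\|\leq C$ with high probability, and
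\begin{equation}\label{eq:crude}
\E[\det(W+[v])^2]\leq\big(C(1+\|v\|)\big)^{2N}\qquad(v\in\R^r).
\end{equation}

We use the global law for $W$ in the following standard form. For $v\in\R^r$ and $\operatorname{Im}z>0$, the system
\begin{equation}\label{eq:dyson}
\gamma/m+Sm=v+z\xi',\qquad \operatorname{Im}m<0,
\end{equation}
has a unique solution $m\in\mathbb C^r$ by \cite{HFS}, which requires only that $S$ have nonnegative entries. Moreover, $\frac1N$ times the trace of block $s$ of $(W+[v+z\xi'])^{-1}$ tends to $m_s$ in probability. Indeed, these traces concentrate by the Poincar\'e inequality, and Gaussian integration by parts shows that every limit point of their means solves \eqref{eq:dyson}.

Consider the rescaled matrix $\widehat H(v)=[\xi']^{-1/2}(W+[v])[\xi']^{-1/2}$. By the global law, there are compactly supported measures $\mu_{v,s}$ of mass $\gamma_s$ with
\[
\xi'_sm_s=\int\frac{\mu_{v,s}(\mathrm dx)}{x+z},
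\]
and the empirical spectral measure of $\widehat H(v)$ tends in probability to $\mu_v=\sum_s\mu_{v,s}$. Since $\widehat H(v+t\xi')=\widehat H(v)+t$, the measure $\mu_{v+t\xi'}$ is the translate of $\mu_v$ by $t$. For $\eta\geq0$, set
\[
\Psi^N_\eta(v)=\frac1N\log\big|\det(W+[v+\ii\eta\xi'])\big|,\qquad \Psi_\eta(v)=\sum_s\gamma_s\log\xi_s'+\int\log|x+\ii\eta|\,\mu_v(\mathrm dx).
\]
Both quantities increase with $\eta$. Finally let $c_0=\frac12-\frac12\sum_s\gamma_s\log(\gamma_s\xi'_s)$.

\begin{prop}\label{prop:variational}
For $\eta>0$, define
\[
\Theta_\eta(d,v)=\Theta(d,v)+\frac{\eta^2}2\ip{\xi',(D-S)^{-1}\xi'}.
\]
The set $\mc D$ and the function $\Theta_\eta(\cdot,v)$ are convex in the coordinates $\log d$, and $\Psi_\eta(v)+c_0=\min_{\mc D}\Theta_\eta(\cdot,v)$. Consequently $\Psi_0+c_0=\Phi$.
\end{prop}

\begin{proof}
By the Perron--Frobenius theorem, the following are equivalent for $d>0$:
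\begin{itemize}
\item $d\in\mc D$;
\item $Db>Sb$ for some $b>0$;
\item the series $\sum_{j\geq0}\ip{\xi',(D^{-1}S)^jD^{-1}\xi'}$ converges.
\end{itemize}
On $\mc D$, the series equals $\ip{\xi',(D-S)^{-1}\xi'}$. It is a nonnegative combination of exponentials of linear functions of $\log d$. So it is convex in $\log d$, its domain $\mc D$ is convex in these coordinates (as in \cite{Kin}), and it blows up at the boundary of $\mc D$ in $(0,\infty)^r$.

Next let $a=(D+S)^{-1}v$, and let $Z$ be diagonal. Along the curve $De^{\tau Z}$, the second derivative of $\ip{v,(D+S)^{-1}v}$ at $\tau=0$ is
\[
2\ip{DZa,(D+S)^{-1}DZa}-\ip{Za,DZa}.
\]
This is nonnegative because $0\prec D+S\prec2D$. Thus $\Theta_\eta(\cdot,v)$ is convex in $\log d$. Differentiating once, we conclude that $d\in\mc D$ is a global minimizer as soon as
\begin{equation}\label{eq:foc}
\gamma_s=d_s(a_s^2+b_s^2)\ \text{ for all }s,\qquad\text{where}\quad a=(D+S)^{-1}v,\quad b=\eta(D-S)^{-1}\xi'.
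\end{equation}

We now produce such a point. Differentiating \eqref{eq:dyson} in $z$ and pairing with $m$ gives $\ip{\xi',m}=\ip{Sm-\gamma/m,\partial_zm}$. The left side is the derivative of $\int\log(x+z)\,\mu_v(\mathrm dx)$, and $m\sim\gamma/(z\xi')$ at infinity. Integrating, we find at $z=\ii\eta$ that
\begin{equation}\label{eq:HS}
\Psi_\eta(v)=\frac12\operatorname{Re}\ip{m,Sm}-\sum_s\gamma_s\log\frac{|m_s|}{\gamma_s}.
\end{equation}
This is the identity from \cite{HS} mentioned in the introduction.

Write $m=a-\ii b$ with $b>0$, and put $d_s=\gamma_s/|m_s|^2$. The real and imaginary parts of \eqref{eq:dyson} are $(D+S)a=v$ and $(D-S)b=\eta\xi'$. The second relation shows that $d\in\mc D$, so \eqref{eq:foc} holds. Since $\ip{a,Da}+\ip{b,Db}=\sum_s\gamma_s=1$, formula \eqref{eq:HS} becomes
\[
\Psi_\eta(v)+c_0=\frac12\sum_s\gamma_s\log\frac{d_s}{\xi_s'}+\frac12\ip{a,(D+S)a}+\frac12\ip{b,(D-S)b}=\Theta_\eta(d,v).
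\]
Finally let $\eta\downarrow0$. Use monotone convergence on the left, and exchange the infima over $\eta$ and $d$ on the right.
\end{proof}

\begin{lem}\label{lem:reg}
The function $\Phi$ is upper semicontinuous. It is finite and continuous on $\mc O=\{v:v_s\neq0\text{ for all }s\}$. For every $v$, we have $\limsup\Phi(v+t\xi')\geq\Phi(v)$ both as $t\downarrow0$ and as $t\uparrow0$.
\end{lem}

\begin{proof}
An infimum of continuous functions is upper semicontinuous. Since $D+S\prec2D$,
\begin{equation}\label{eq:coercive}
\Theta(d,v)\geq\sum_s\Big(\frac{\gamma_s}2\log\frac{d_s}{\xi'_s}+\frac{v_s^2}{4d_s}\Big).
\end{equation}
So on a compact subset of $\mc O$, the function $\Phi$ is bounded, and the infimum may be restricted to $d\geq c\mathbf 1$ for some $c>0$. Replacing $d$ with $(1+\delta)d$ raises $\Theta$ by at most $\delta/2$ and ensures $D+S\succeq\delta cI$. On this compact set, $\Phi$ is therefore within $\delta$ of an infimum of uniformly Lipschitz functions. This proves continuity.

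For the last claim we may assume $\Phi(v)>-\infty$, so that $\mu_v(\{0\})=0$. By Proposition \ref{prop:variational},
\[
\int_0^1\Phi(v+\tau t\xi')\dd\tau-\Phi(v)=\int\Big(\int_0^1\log|1+\tau t/x|\dd\tau\Big)\mu_v(\mathrm dx).
\]
The inner integral is bounded below by an absolute constant and tends to zero with $t$. Fatou's lemma finishes the proof.
\end{proof}

\begin{lem}\label{lem:det}
For $\eta>0$, the function $\Psi_\eta$ is continuous, and locally uniformly in $v$,
\begin{equation}\label{eq:detupper}
\frac1N\log\E|\det(W+[v])|\leq\Psi_\eta(v)+o(1).
\end{equation}
For every $v$, every bounded interval $I$ and every $\epsilon>0$,
\begin{equation}\label{eq:detlower}
\int_I\P\big(\Psi_0^N(v+t\xi')<\Psi_0(v+t\xi')-\epsilon\big)\dd t\to0.
\end{equation}
\end{lem}

\begin{proof}
Up to a constant, $N\Psi^N_\eta(v)$ is the trace of a $1/\eta$-Lipschitz function of $\widehat H(v)$. It is therefore a $C/\eta$-Lipschitz function of the standard Gaussians underlying $W$, and $\Psi^N_\eta$ is $C/\eta$-Lipschitz in $v$. Together with the global law, this gives $\E[\Psi^N_\eta]\to\Psi_\eta$ locally uniformly. Gaussian concentration gives
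\[
\E[e^{N\Psi^N_0}]\leq\E[e^{N\Psi^N_\eta}]\leq\exp\big(N\E[\Psi^N_\eta]+C/\eta^2\big),
\]
which proves \eqref{eq:detupper}.

Since $\int_\R\frac12\log(1+\eta^2/t^2)\dd t=\pi\eta$, summing over the eigenvalues of $\widehat H(v)$ gives the deterministic bound
\[
\int_\R(\Psi^N_\eta-\Psi^N_0)(v+t\xi')\dd t\leq\pi\eta.
\]
On the event in \eqref{eq:detlower}, either $\Psi^N_\eta<\Psi_\eta-\epsilon/2$ or $\Psi^N_\eta-\Psi^N_0>\epsilon/2$. The first alternative has vanishing probability. The second contributes at most $2\pi\eta/\epsilon$ to the integral, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proofs of annealed results for total critical points.}

Fix $x\in\Sph$ and an orthonormal tangent frame adapted to the species. The Riemannian Hessian is the tangential Euclidean Hessian, minus the radial derivative $\ip{x_s,\partial_{x_s}h}$ on each block $s$. Differentiating the covariance shows that
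\begin{equation}\label{eq:law}
\big(h(x),\nabla h(x),\nabla^2h(x)\big)\overset{d}{=}\big(U_0,\ N^{-1/2}[\xi']^{1/2}g,\ W+[v(U)]\big),
\end{equation}
where $U\sim\mc N(0,I_{r+1}/N)$, $g\sim\mc N(0,I_n)$ and $W$ are independent.

We use the Kac--Rice formula of \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}, in charts. It says that if a $C^2$ Gaussian vector field has a nondegenerate law at each point, then almost surely all its zeros are nondegenerate, and the Kac--Rice formula holds with bounded continuous weights depending on other jointly Gaussian fields. No nondegeneracy of the derivative of the field is needed. Both sides of the formula define finite measures in $(h,\nabla^2h)$, so it extends to indicator weights. By \eqref{eq:law},
\begin{equation}\label{eq:KR}
\E[\Crt_N^{\tot}(B)]=A_N\Big(\frac N{2\pi}\Big)^{\frac{r+1}2}\int_{u_0\in B}e^{-N\|u\|^2/2}\,\E\big|\det(W+[v(u)])\big|\dd u,
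\end{equation}
where, by Stirling's formula,
\begin{equation}\label{eq:AN}
A_N=\vol(\Sph)\prod_s\Big(\frac N{2\pi\xi_s'}\Big)^{n_s/2}=e^{Nc_0+o(N)}.
\end{equation}
For local minima, the same formula holds with the indicator of $W+[v(u)]\succ0$ inside the expectation.

\begin{proof}[Proof of \eqref{eq:tot}]
By \eqref{eq:crude}, we may restrict \eqref{eq:KR} to a large ball. On a compact set, the maximum of $\Psi_\eta(v(u))+c_0-\|u\|^2/2$ decreases to the maximum of $F$ as $\eta\downarrow0$, since these functions are continuous and decrease pointwise to $F$. So \eqref{eq:detupper} gives the upper bound $\sup\{F(u):u_0\in\overline B\}$.

Conversely, fix $\epsilon>0$ and $u^\circ$ with $u_0^\circ\in\overline B$ and $F(u^\circ)>-\infty$. By Lemma \ref{lem:reg}, a small change of $u_0^\circ$ gives a point $u^*$ such that $u_0^*$ is interior to $B$, $v(u^*)\in\mc O$, and $F(u^*)>F(u^\circ)-\epsilon$. By continuity, the same three properties hold on a cube $\mc U$ around $u^*$. Applying \eqref{eq:detlower} in the variable $u_0$, and dominated convergence in $\bar u$, we get
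\begin{equation}\label{eq:cube}
\int_{\mc U}\P\big(\Psi_0^N(v(u))\geq\Psi_0(v(u))-\epsilon\big)\dd u\to\vol(\mc U).
\end{equation}
Thus \eqref{eq:KR} is at least $\exp(N(F(u^\circ)-2\epsilon)-o(N))$. The argument also shows that the suprema of $F$ over $B$, over its interior and over its closure agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Write $d=\xi'y$, $\Delta=\diag(d-\xi')$ and $\mc D_+=\{d\in\mc D:d>\xi'\}$. Then
\[
D+S=\Delta+K+\xi'\xi'^T,\qquad \frac1{2\kappa}=1+\ip{\xi',\Delta^{-1}\xi'}.
\]
Let $f(d)$ be the function minimized in \eqref{eq:closed}. For all $a\in\R^r$ and all $u$,
\begin{equation}\label{eq:square}
\ip{a,v(u)}-\tfrac12\ip{a,(D+S)a}-\tfrac12\|u\|^2=-\tfrac12\|\bar u-K^{1/2}a\|^2-\tfrac12\big(u_0+\ip{\xi',a}\big)^2-\tfrac12\ip{a,\Delta a}.
\end{equation}
For $d\in\mc D_+$, the right side is at most $-\kappa u_0^2$ by Cauchy--Schwarz. Taking $a=(D+S)^{-1}v(u)$ shows that $F(u)\leq f(d)$ whenever $u_0\leq t$. This proves the upper bound.

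For the lower bound it is enough to treat $t\leq0$, since $\Sigma^{\tot}(t)$ is nondecreasing. For $\eta\in(0,1)$, let $d$ minimize
\[
f(d)+\frac{\eta^2}2\Big(\ip{\xi',(D-S)^{-1}\xi'}+\Tr\Delta^{-1}\Big)
\]
over $\mc D_+$. A minimizer exists, since this function blows up at infinity and at the boundary. Put
\[
\lambda=2|t|\kappa,\qquad \tilde a=\lambda\Delta^{-1}\xi',\qquad a_s=\big(\tilde a_s^2+\eta^2/\Delta_{ss}^2\big)^{1/2},\qquad b=\eta(D-S)^{-1}\xi'.
\]
The first-order condition at $d$ is $\gamma_s=d_s(a_s^2+b_s^2)$. This has two consequences. First, $a$ stays bounded as $\eta\to0$, because $d>\xi'$. Second, by \eqref{eq:foc}, $d$ also minimizes $\Theta_\eta(\cdot,w)$ over all of $\mc D$, where $w=(D+S)a$. From the definitions,
\[
0\leq\Delta(a-\tilde a)\leq\eta\mathbf 1,\qquad \lambda+\ip{\xi',\tilde a}=|t|,\qquad \lambda^2+\ip{\tilde a,\Delta\tilde a}=2\kappa t^2.
\]

Now choose $u_0=-\lambda-\ip{\xi',a}$ and $\bar u=K^{1/2}a$. Then $u$ is bounded, $u_0\leq t$, and $w-v(u)=\Delta(a-\tilde a)=O(\eta)$. By \eqref{eq:square},
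\[
\tfrac12\ip{w,(D+S)^{-1}w}-\tfrac12\|u\|^2=-\tfrac12\lambda^2-\tfrac12\ip{a,\Delta a}+O(\eta)=-\kappa t^2+O(\eta).
\]
Hence, for every fixed $d'\in\mc D$,
\[
\Theta_\eta(d',w)-\tfrac12\|u\|^2\geq\Theta(d,w)-\tfrac12\|u\|^2\geq\inf_{\mc D_+}f-O(\eta).
\]
Let $\eta\to0$ along a sequence for which $u\to u^*$, and then take the infimum over $d'$. We obtain $F(u^*)\geq\inf_{\mc D_+}f$ with $u_0^*\leq t$, which proves \eqref{eq:closed}.

Finally, $d\in\mc D_+$ if and only if there is $b>0$ with $d_s>\max(\xi'_s,(Sb)_s/b_s)$ for all $s$. This gives \eqref{eq:closedtot}.
\end{proof}

\subsection{Proofs of annealed results for local minima.}

The next lemma is a version of Lehner's formula \cite{Leh} for the edge of the spectrum. We include a direct proof.

\begin{lem}\label{lem:pos}
If $v\in\mc G$ and $\tau>0$, then $W+[v+\tau\xi']\succ0$ with high probability. If $v\notin\mc G$, there is $c>0$ such that $\P(W+[v']\succeq0)\leq e^{-cN^2}$ for all large $N$ and all $v'$ with $\|v'-v\|\leq c$.
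\end{lem}

\begin{proof}
For the first claim, after halving $\tau$ we may assume $v\geq\gamma/a+Sa$ with $a>0$. Fix a probability vector $b\in\R^r$, and consider the vectors $x\in\R^n$ whose blocks satisfy $\|x_s\|^2=b_s$. We compare the processes
\[
-\ip{x,Wx}\qquad\text{and}\qquad 2N^{-1/2}\sum_s(Sb)_s^{1/2}\ip{g_s,x_s},
\]
where $g$ is a standard Gaussian vector. With $q_s=\ip{x_s,x_s'}$, their increments have variances $\frac4N(\ip{b,Sb}-\ip{q,Sq})$ and $\frac8N\ip{Sb,b-q}$. The second exceeds the first by $\frac4N\ip{b-q,S(b-q)}$, which is nonnegative since $q\leq b$. By Sudakov--Fernique and the AM--GM inequality,
\[
\E\max_x\big(-\ip{x,Wx}\big)\leq2\sum_s\sqrt{\gamma_sb_s(Sb)_s}+o(1)\leq\ip{b,\gamma/a+Sa}+o(1)\leq\ip{b,v}+o(1).
\]
Gaussian concentration, a finite net of vectors $b$, and the bound on $\|W\|$ show that the least eigenvalue of $W+[v]$ is at least $-o(1)$ with high probability. The first claim follows.

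Suppose next that $\mu_v$ is supported on $[0,\infty)$. Then for every $\tau>0$, the solution of \eqref{eq:dyson} extends to $z=\tau$ with positive real values. Hence $v+\tau\xi'\in\mc G$ for all $\tau>0$, and so $v\in\mc G$. Therefore, if $v\notin\mc G$, then $\frac1N\Tr(\widehat H(v)_-)$ converges to the positive limit $\int x_-\,\mu_v(\mathrm dx)$. This normalized trace vanishes when $W+[v]\succeq0$. It is $C$-Lipschitz in $v$ and $C/N$-Lipschitz in the underlying Gaussians, so the second claim follows from concentration.
\end{proof}

\begin{proof}[Proof of \eqref{eq:min}]
Restrict the Kac--Rice integral to a large ball as before. Outside any neighborhood of $\{u:v(u)\in\mc G\}$, the contribution is at most $e^{-cN^2}$, by Lemma \ref{lem:pos}, compactness, Cauchy--Schwarz and \eqref{eq:crude}. Inside the neighborhood, drop the indicator and use the upper bound for total critical points. Shrinking the neighborhood gives the desired upper bound, because $F$ is upper semicontinuous.

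For the lower bound, repeat the proof of \eqref{eq:tot} from a point $u^\circ$ with $v(u^\circ)\in\mc G$, and obtain $u^*$ by \emph{decreasing} $u_0^\circ$. If the cube $\mc U$ is small enough, there is $\tau>0$ with $v(u)\geq v(u^\circ)+\tau\xi'$ on $\mc U$. By Lemma \ref{lem:pos}, we may then add the condition $W+[v(u)]\succ0$ to the event in \eqref{eq:cube}.
\end{proof}

\subsection{Proofs of results on typical counts in pure models.}

In this subsection $\xi(x)=x^p$ with $|p|\geq3$. We define $\Sigma_\gamma(E)$ by \eqref{eq:pure} for all $\gamma\in(0,\infty)^r$, normalized or not. It is concave in $(\gamma,E^2)$, and it is finite for $E\neq0$ by \eqref{eq:coercive}. It is therefore jointly continuous on $\{E\neq0\}$.

As in \cite{Sub17,Kiv}, the main issue in the second moment is to show that orthogonal pairs of points dominate. We will read this off from \eqref{eq:pure}, with the help of the two functions
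\[
\chi(z)=\frac1{1+e^z},\qquad \psi(z)=-\frac{\mathrm d}{\mathrm dz}\,\frac z{e^z-1}=\frac{ze^z-e^z+1}{(e^z-1)^2}.
\]
They satisfy $\chi(z)+\chi(-z)=\psi(z)+\psi(-z)=1$, and
\begin{equation}\label{eq:ratio}
\psi/\chi\ \text{ is strictly increasing on }[0,\infty)\text{ and equals $1$ at }0.
\end{equation}
To see this, set $y=e^z$. The derivative of $\psi/\chi$ in $y$ is
\[
\frac{3y+1}{(y-1)^3}\Big(\frac{(y-1)(y+3)}{3y+1}-\log y\Big).
\]
The bracket vanishes at $y=1$, and its derivative is $\frac{(y-1)^2(3y-1)}{y(3y+1)^2}$, which is positive for $y>1$.

\begin{lem}\label{lem:key}
Let $\theta\in(0,1)$, $R\in(-1,1)^r$ and $\rho=\theta R^p$. Suppose that $\rho\neq0$ and $R_s^2\neq|\rho|$ for all $s$. Define
\[
Y_s=\frac{1-\rho^2/R_s^2}{1-R_s^2},\qquad k=\Big(1+\frac1\rho+\sum_sp_s\frac{1-R_s^2}{R_s^2-\rho}\Big)^{-1}.
\]
If $\gamma\in(0,\infty)^r$ and $\Sigma_\gamma(E)\geq0$, then $E^2k\leq\frac12\sum_s\gamma_s\log Y_s$.
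\end{lem}

\begin{proof}
Write $|\rho|=e^{-L}$ and $R_s^2=e^{-\alpha_s}$, so that $\sum_sp_s\alpha_s<2L$. Then $\ell_s:=\log Y_s$ equals $\ell(\alpha_s)$, where
\[
\ell(\alpha)=\log\frac{1-e^{\alpha-2L}}{1-e^{-\alpha}}.
\]
This function decreases on $(0,2L)$ and satisfies $\ell(2L-\alpha)=-\ell(\alpha)$. Up to relabeling the species, there are two cases.
\begin{itemize}
\item[(A)] Every $\alpha_s<L$. Then every $\ell_s>0$.
\item[(B)] We have $\alpha_1>L$. Then $p_1=1$, and $\bar\alpha=2L-\alpha_1$ satisfies $\sum_{s>1}p_s\alpha_s<\bar\alpha<L$. Hence $\ell_1<0$, and $\ell_s>|\ell_1|$ for $s>1$.
\end{itemize}

\emph{Step 1: $k\leq\kappa(Y)$.} Define
\[
G_\pm(\alpha)=\frac{e^\alpha-1}{1\mp e^{\alpha-L}},\qquad P_\pm=1\pm e^L+\sum_sp_sG_\pm(\alpha_s).
\]
Then $k=1/P_{\sgn\rho}$. Direct computation gives
\[
G_+(\alpha_s)+G_-(\alpha_s)=\frac2{Y_s-1},\qquad G_\pm(\alpha)+G_\pm(2L-\alpha)=-(1\pm e^L).
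\]
The first identity shows that $P_++P_-=1/\kappa(Y)$. Both functions $G_\pm$ are convex on $[0,L)$, vanish at $0$ and are positive on $(0,L)$. So $G_\pm(\alpha)/\alpha$ is positive and nondecreasing on $(0,L)$.

In case (A), we get $P_-<1-e^L+2G_-(L)=0$, while $P_++P_->0$ because $Y>\mathbf 1$. Thus $1/P_-<0<1/P_+<\kappa(Y)$. In case (B), the second identity gives
\[
P_\pm=\sum_{s>1}p_sG_\pm(\alpha_s)-G_\pm(\bar\alpha)<0.
\]
Thus $1/P_\pm<\kappa(Y)<0$.

\emph{Step 2: moving $Y$ into the constraint set of \eqref{eq:pure}.} For $\tau\geq1$, let $Y^\tau=(Y_s^\tau)_s$ and
\[
\phi(\tau)=\sum_sp_s\chi(\tau\ell_s)-1,\qquad Q(\tau)=\frac\tau{\kappa(Y^\tau)}=2\tau+2\sum_s\frac{p_s\tau}{e^{\tau\ell_s}-1}.
\]
The vector $Y^\tau$ is admissible in \eqref{eq:pure} exactly when $\phi(\tau)<0$. This holds for large $\tau$. That is clear in case (A), and in case (B) it follows from
\[
\phi(\tau)=\sum_{s>1}p_s\chi(\tau\ell_s)-\chi(\tau|\ell_1|).
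\]
Let $\tau_*=\inf\{\tau\geq1:\phi(\tau)<0\}$. We have
\[
-\tfrac12Q'(\tau)=\sum_sp_s\psi(\tau\ell_s)-1.
\]
In case (A), this is at least $\phi(\tau)$ by \eqref{eq:ratio}. In case (B), it equals $\sum_{s>1}p_s\psi(\tau\ell_s)-\psi(\tau|\ell_1|)$, which by \eqref{eq:ratio} is at least $(\psi/\chi)(\tau|\ell_1|)\,\phi(\tau)$. In both cases $Q'\leq0$ on $[1,\tau_*)$, so $Q(\tau_*)\leq Q(1)$.

These two numbers are both positive in case (A) and both negative in case (B). Therefore $\kappa(Y)=1/Q(1)\leq1/Q(\tau_*)$. Since $Y^{\tau_*}$ is a limit of admissible vectors, the hypothesis $\Sigma_\gamma(E)\geq0$ gives
\[
\frac{E^2\tau_*}{Q(\tau_*)}\leq\frac{\tau_*}2\sum_s\gamma_s\ell_s.
\]
Dividing by $\tau_*$ and using Step 1 completes the proof.
\end{proof}

We apply the second moment method to a smoothed volume of approximate critical points, rather than to the count. This keeps determinants out of the calculation. (Approximate critical points are used for a different purpose in \cite{HS}.) Let
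\[
\zeta(x)=\sqrt N\big(h(x),[p]^{-1/2}\nabla h(x)\big),
\]
which is a standard Gaussian vector in $\R^{1+n}$, and let $\omega=(\sqrt NE,0)$. Write $\varphi_\sigma$ for the density of $\mc N(0,\sigma I_{1+n})$ and $\nu$ for the uniform probability measure on $\Sph$. For $\theta\in(0,1)$, set
\[
J(x)=\frac{\varphi_{1-\theta}\big(\omega-\sqrt\theta\,\zeta(x)\big)}{\varphi_1(\omega)},\qquad X=\int J\dd\nu.
\]
Then $\E[J(x)]=1$, so $\E[X]=1$.

\begin{lem}\label{lem:second}
Let $I\subset\R\setminus\{0\}$ be a compact interval on which $\Sigma_\gamma>0$. Suppose that $1-\theta\geq N^{-C}$ for some fixed $C$. Then $\E[X^2]\to1$, uniformly in $E\in I$.
\end{lem}

\begin{proof}
Take $x,x'$ with overlaps $R_s=\cos\vartheta_s$, where $\vartheta_s\in(0,\pi)$. We may assume the conditions of Lemma \ref{lem:key}, which hold for almost every $R$. Choose the frames as follows. In species $s$, the first tangent vector at $x_s$ points toward $x_s'$, the first one at $x_s'$ points toward $x_s$, and the other $N_s-2$ vectors are shared.

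The cross-covariance of $\zeta(x)$ and $\zeta(x')$ is then block diagonal. On each shared direction of species $s$, it equals $R^p/R_s$. On the remaining $r+1$ coordinates, differentiating $\prod_s\cos^{p_s}\vartheta_s$ shows that it is the symmetric matrix
\[
M=R^p\big(ww^T-\diag(0,R_1^{-2},\dots,R_r^{-2})\big),\qquad w=\big(1,\sqrt{p_1}\tan\vartheta_1,\dots,\sqrt{p_r}\tan\vartheta_r\big).
\]
As a cross-covariance of standard Gaussian vectors, $M$ satisfies $\|M\|\leq1$.

The quantity $\varphi_1(\omega)^2\,\E[J(x)J(x')]$ is the density at $(\omega,\omega)$ of a pair of standard Gaussian vectors whose cross-covariance is $\theta$ times the one just computed. The Sherman--Morrison formula gives $1-((I+\theta M)^{-1})_{00}=k$, with $k$ as in Lemma \ref{lem:key}. Hence
\begin{equation}\label{eq:twopoint}
\E[J(x)J(x')]=\det(I-\theta^2M^2)^{-1/2}\,e^{NE^2k}\prod_s(1-\rho^2/R_s^2)^{-(N_s-2)/2}.
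\end{equation}

Let $R_*=\max_s|R_s|$. As $R_*\to0$, since $|p|\geq3$, we have $\|M\|=O(R_*)$, $M_{00}=O(R_*^3)$, $M_{0s}=O(R_*^2)$ and $|\rho/R_s|\leq R_*^2$. In particular $k=O(R_*^3)$. So \eqref{eq:twopoint} equals $1+o(1)$, uniformly on $\{R_*\leq N^{-2/5}\}$.

It remains to show that the other overlaps are negligible. Under $\nu\otimes\nu$, the $R_s$ are independent, with densities at most $\sqrt N(1-R_s^2)^{(N_s-3)/2}$. Put $\gamma^N_s=(N_s-3)/N$. The product of \eqref{eq:twopoint} and the density of $R$ is at most
\begin{equation}\label{eq:far}
N^{r/2}(1-\theta^2)^{-r-1/2}\exp\Big(N\Big(E^2k-\frac12\sum_s\gamma^N_s\log Y_s\Big)\Big).
\end{equation}
By continuity there is $c>0$ such that $\Sigma_{\gamma'}>0$ on $I$ whenever $\|\gamma'-\gamma\|_\infty\leq3c$. For large $N$, apply Lemma \ref{lem:key} with $\gamma_s'=\gamma_s^N-2c\sgn(\log Y_s)$. It shows that the exponent in \eqref{eq:far} is at most $-cN\sum_s|\log Y_s|$.

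For a species with $|R_s|=R_*$, we have $Y_s\geq(1-R_*^4)/(1-R_*^2)=1+R_*^2$. So \eqref{eq:far} is at most $N^{C'}e^{-cNR_*^2/2}$, and its integral over $\{R_*>N^{-2/5}\}$ tends to zero. This gives $\limsup\E[X^2]\leq1$, while $\E[X^2]\geq(\E[X])^2=1$.
\end{proof}

\begin{prop}\label{prop:many}
Let $I$ be as in Lemma \ref{lem:second}, with positive length, and let $\epsilon>0$. With high probability, there are at least $\exp(N(\min_I\Sigma_\gamma-2\epsilon))$ critical points whose energies are within $\epsilon$ of $I$. If $I\subset(-\infty,-E_\infty)$, the same holds for local minima.
\end{prop}

\begin{proof}
We call $I\subset(-\infty,-E_\infty)$ the \emph{minima case}.

\emph{Step 1: choice of parameters.} The function $h$ is a polynomial, and with high probability its coefficient tensor has Euclidean norm at most $N^{|p|}$. Around any $x$, use normal coordinates $w$ and the frame obtained by parallel transport along rays. Let $g_x(w)\in\R^n$ be the gradient in this frame, so that $g_x'(0)=\nabla^2h(x)$. The exponential map and parallel transport on $\Sph$ have derivatives bounded independently of $N$. So there is $C_0\geq1$ such that the following holds with high probability:
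\begin{equation}\label{eq:lip}
\text{for every $x$, the maps $h$, $g_x'$ and $\nabla^2h$ are $N^{C_0}$-Lipschitz on $\{\|w\|\leq1\}$.}
\end{equation}
Set $\varsigma=N^{-C_0-4}$, $\delta=N^{-3}\varsigma$ and $\theta=1-\delta^2/N$.

The energies $E$ with $\|(W-E[p])^{-1}\|>N^2$ lie within $N^{-2}$ of the spectrum of $\widehat H(0)$, so they have Lebesgue measure at most $2/N$. Combining this with \eqref{eq:detlower}, we can choose a deterministic $E=E_N\in I$ such that, with high probability,
\begin{equation}\label{eq:goodW}
\|(W-E[p])^{-1}\|\leq N^2\qquad\text{and}\qquad|\det(W-E[p])|\geq e^{N(\Psi_0(-Ep)-\epsilon)}.
\end{equation}
In the minima case, Lemma \ref{lem:pos} also gives $W-E[p]\succ0$ with high probability.

\emph{Step 2: most of $X$ comes from good points.} Let $\mc A$ be the set of $x\in\Sph$ such that
\[
|h(x)-E|\leq\delta,\quad\|\nabla h(x)\|\leq\delta,\quad\|(\nabla^2h(x))^{-1}\|\leq2N^2,\quad|\det\nabla^2h(x)|\geq\tfrac12e^{N(\Psi_0(-Ep)-\epsilon)},
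\]
and such that $\nabla^2h(x)\succ0$ in the minima case. By \eqref{eq:law}, we can write $\nabla^2h(x)=W-h(x)[p]$ with $W$ independent of $\zeta(x)$. Under the probability measure $J(x)\dd\P$, the vector $\zeta(x)$ has law $\mc N(\sqrt\theta\,\omega,(1-\theta)I)$, and the law of $W$ is unchanged.

The first two conditions therefore hold with high probability under this measure. The others then follow from Step 1, since $\nabla^2h(x)$ is within $O(\delta)$ of $W-E[p]$ in norm and $\delta\leq N^{-8}$. Hence $\E\int_{\mc A^c}J\dd\nu\to0$. By Lemma \ref{lem:second}, with high probability,
\begin{equation}\label{eq:mass}
\int_{\mc A}J\dd\nu\geq\frac12.
\end{equation}

\emph{Step 3: from good points to critical points.} Work on the events \eqref{eq:lip} and \eqref{eq:mass}, and let $x\in\mc A$. For $\|w\|\leq\varsigma$,
\[
\|g_x'(0)^{-1}g_x'(w)-I\|\leq2N^{-2}.
\]
So $g_x$ is injective on this ball, and its Jacobian there is at least $\frac14e^{N(\Psi_0(-Ep)-\epsilon)}$ in absolute value. Moreover, $w\mapsto w-g_x'(0)^{-1}g_x(w)$ is a contraction of the closed ball of radius $\varsigma/3$ into itself. Its fixed point is a critical point of $h$. By \eqref{eq:lip}, this critical point has energy $E+o(1)$, and it is a local minimum in the minima case.

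We now bound the integral of $J$ over the geodesic ball $\mathrm B(x,\varsigma)$. Bound the Gaussian factor coming from the energy by its maximum, and change variables from $w$ to $g_x(w)$. The volume density in normal coordinates is at most one. With \eqref{eq:AN} and Proposition \ref{prop:variational}, this gives
\[
\int_{\mathrm B(x,\varsigma)}J\dd\nu\leq\frac{4\,e^{-N(\Psi_0(-Ep)-\epsilon)}\,e^{NE^2/2}}{A_N\,\theta^{n/2}(1-\theta)^{1/2}}=e^{-N(\Sigma_\gamma(E)-\epsilon)+o(N)}.
\]

Take a maximal $\varsigma$-separated subset of $\mc A$. The balls of radius $\varsigma$ around its points cover $\mc A$. By \eqref{eq:mass}, it therefore has at least $e^{N(\Sigma_\gamma(E)-\epsilon)-o(N)}$ elements. The critical points attached to these elements are distinct, because $2\varsigma/3<\varsigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
The upper bounds follow from Theorem \ref{thm:annealed} and Markov's inequality. Markov's inequality also gives uniform integrability, so convergence in probability implies convergence in $L^1$. If $|p|\leq2$, then taking $b=\mathbf 1$ in \eqref{eq:closedtot} gives $\Sigma^{\tot}=0$, and nothing remains to be proved.

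Let $|p|\geq3$ and $\Sigma^{\tot}(B)>0$. By Lemma \ref{lem:reg}, there is a short compact interval $I$, contained in the interior of $B$ and avoiding $0$, on which $\Sigma_\gamma$ is positive and as close as we like to $\Sigma^{\tot}(B)$. Proposition \ref{prop:many} then gives the lower bound. For local minima, argue in the same way with $B=(-\infty,\min(t,-E_\infty)]$.
\end{proof}

\subsection{Proofs of corollaries about pure models.}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
(i) The closure of the constraint set in \eqref{eq:closed} is
\[
\mc Y=\Big\{y\geq\mathbf 1:\sum_s\frac{p_s}{1+y_s}\leq1\Big\}.
\]
The function $\kappa$ extends continuously to $\mc Y$, with value $0$ when some $y_s=1$, and the infimum in \eqref{eq:closed} is attained on $\mc Y$. Since $|p|\geq3$, we have $\mathbf 1\notin\mc Y$, so $\Sigma^{\tot}>0$. The function $\Sigma_\gamma$ is concave in $E^2$, continuous away from $0$, and tends to $-\infty$. With Lemma \ref{lem:reg}, this shows that $\{E>0:\Sigma_\gamma(E)>0\}$ is a nonempty bounded interval, that $\Sigma_\gamma(E_0)=0$, and that $\Sigma_\gamma<0$ beyond $E_0$.

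In particular $\Sigma^{\tot}(-E_0)=0$. Let $y\in\mc Y$ be a minimizer in \eqref{eq:closed} at $t=-E_0$. Then $y>\mathbf 1$, since otherwise the value would be positive. Put $\lambda=2E_0\kappa(y)$ and $a_s=\lambda/(y_s-1)$. Increasing any coordinate of $y$ keeps it in $\mc Y$, so $\gamma_s\geq p_sy_sa_s^2$ for all $s$. By \eqref{eq:ratio},
\[
0=\sum_s\gamma_s\log y_s-2E_0^2\kappa(y)\geq\lambda^2\Big(\sum_sp_s\psi(\log y_s)-1\Big)>\lambda^2\Big(\sum_s\frac{p_s}{1+y_s}-1\Big).
\]
So $y$ is interior to $\mc Y$. Therefore $d=py\in\mc D$ and $\gamma=da^2$, which gives $\gamma/a+Sa=(D+S)a=E_0p$.

Choose $b>0$ with $Db>Sb$. Moving $a$ slightly in the direction $b$ strictly decreases every coordinate of $\gamma/a+Sa$. Hence $E_\infty<E_0$. The remaining claims follow from Theorems \ref{thm:annealed} and \ref{thm:quenched} and Markov's inequality.

(ii) Restricting \eqref{eq:pure} to constant vectors gives the one-species formula, which proves the inequality. That restricted infimum is attained, in the closure, at some $y_*\geq|p|-1$.

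If $\gamma\neq p/|p|$, choose $z\in\R^r$ with $\ip{p,z}=0>\ip{\gamma,z}$, and set $y_s=y_*e^{\epsilon z_s+C\epsilon^2}$. For large $C$ and small $\epsilon>0$, this vector is admissible. It changes $\kappa$ by $O(\epsilon^2)$ and lowers $\sum_s\gamma_s\log y_s$ by an amount of order $\epsilon$. So the inequality is strict.

If $\gamma=p/|p|$, then \eqref{eq:dyson} at $v=-Ep$ is solved by a constant vector, whose common value solves the one-species equation. The two models thus have the same measure $\mu_v$. By Proposition \ref{prop:variational}, both have $\Phi(v)=\frac12+\frac12\log|p|+\int\log|x|\,\mu_v(\mathrm dx)$.
\end{proof}

\subsection{Proof of the result on atypical mixtures.}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We show that the mean is dominated by critical points of energy near zero, although typically there are none. For large $P$ we have $\xi_s'\leq2$ and $S_{ss}>3$. Every $d\in\mc D$ has $d_s>S_{ss}$. So in \eqref{eq:closed} we always have $y_s>3/2$ and $\kappa(y)\geq1/18$. It follows that $\Sigma^{\tot}>0$ and
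\begin{equation}\label{eq:drop}
\Sigma^{\tot}(t)\leq\Sigma^{\tot}-t^2/18\qquad(t\leq0).
\end{equation}

Assume $\gamma_1>\gamma_2$, and set $\epsilon=P^{-3/2}$ and $c_1=(\sqrt{\gamma_1}-\sqrt{\gamma_2})/2$. We can write
\[
h(x)=\sqrt{1-\epsilon}\,\ip{x_1,Gx_2}+\sqrt\epsilon\,h_P(x),
\]
where $G$ is an $N_1\times N_2$ matrix with independent $\mc N(0,1/N)$ entries, and $h_P$ is an independent pure $(P,P)$ model. With high probability, the least singular value of $G$ is at least $3c_1/2$. Splitting $Gx_2$ into its components parallel and orthogonal to $x_1$, we get for all $x\in\Sph$ that
\begin{equation}\label{eq:gap}
\tfrac32c_1\sqrt{1-\epsilon}\leq|h(x)|+\|\nabla h(x)\|+\sqrt\epsilon\,\big(|h_P(x)|+\|\nabla h_P(x)\|\big).
\end{equation}

Consider the Gaussian processes $h_P(x)$ and $P^{-1/2}\ip{w,\nabla h_P(x)}$, indexed by $x\in\Sph$ and unit vectors $w\in\R^N$. They have variance at most $1/N$, and they are $CP^2N^{-1/2}$-Lipschitz from their index sets to $L^2$. At scale $\tau N^{-1/2}$ with $\tau\leq2$, their covering numbers are thus at most $(CP^2/\tau)^{2N}$. By Dudley's inequality and concentration, their suprema are at most $C\sqrt{\log P}$ with high probability, where $C$ is an absolute constant.

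The last term of \eqref{eq:gap} is therefore at most $CP^{-1/4}\sqrt{\log P}$. For large $P$, we conclude that with high probability every critical point has $|h|\geq c_1$. By \eqref{eq:drop} and the symmetry $h\overset{d}{=}-h$, the expected number of such critical points is at most $\exp(N(\Sigma^{\tot}-c_1^2/18)+o(N))$. Markov's inequality gives the theorem with $c=c_1^2/20$.
\end{proof}

\end{document}
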